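\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\by}[1]{\overset{#1}{\longrightarrow}}
\newcommand{\iso}{\by{\sim}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\uSH}{\underline{SH}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\colim}{\operatorname*{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

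\title{Relative duality for motives over a general base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Barbieri-Viale and Kahn \cite[Theorem 3.1]{BK} established an isomorphism
\begin{equation}\label{e0}\tag{$*$}
M(X-Z,Y)\simeq M(X-Y,Z)^\vee(n)[2n]
\end{equation}
in Voevodsky's category $DM_{gm}(k)$. They assume that the field $k$ admits resolution of
singularities, that $X$ is smooth and proper of pure dimension $n$, and that the closed
subsets $Y,Z$ are disjoint. In this note we allow a general base, let $Y$ meet $Z$, and let
$X$ be singular along $Y\cup Z$. We invert no prime and use no transfers.

More precisely, let $S$ be a noetherian scheme of finite dimension, $X$ a proper $S$-scheme
and $Y,Z$ any two closed subsets such that $X-Y-Z$ is smooth over $S$, with tangent bundle
$T$. Theorem \ref{t1} gives an isomorphism
\[\colim_r M(X_r,Y_r;-T)\simeq M(X-Y,Z)^\vee\]
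in the stable motivic homotopy category $\uSH(S)$ built from all $S$-schemes of finite type
with the cdh topology. Here $E^\vee=\uHom(E,\un)$ and $-T$ indicates a Thom twist. If $Y$ and
$Z$ have equations $y$ and $z$, then $X_r$ is obtained from $X$ by adjoining $y^r/z$, and
$Y_r$ is the inverse image of $Y$. When $Y\cap Z=\emptyset$ the system is constant, and we get
\[M(X-Z,Y;-T)\simeq M(X-Y,Z)^\vee.\]

With coefficients in an oriented cellular ring spectrum the twist becomes a Tate twist
(Corollary \ref{c1}). By the recent work of Bachmann and Hopkins \cite{BH}, this includes
integral motivic cohomology. Over a field admitting resolution of singularities we recover
\eqref{e0}, and in characteristic $0$ we obtain a formula in $DM_{gm}(k)$ for arbitrary $Y$
and $Z$ (Corollary \ref{c2}). The change of category cannot be omitted: over every imperfect
field, \eqref{e0} is false for Voevodsky's Nisnevich motives, and the motives involved need
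not be strongly dualisable (Proposition \ref{p5}).

The earlier results known to us are of two kinds. Over a field, resolution of singularities
may be replaced by alterations at the cost of inverting the characteristic
\cite{kelly,CD15,EK}. Over a base, duality is known for smooth proper schemes
\cite{ayoub,CD19} and for complements of relative normal crossing subschemes in them
\cite{DDO}. One may also \emph{define} the motive of $q:Y\to S$ to be $q_!q^!\un$ and imitate
the sheaf-theoretic proof of \cite{BS}. Then the case $Z=\emptyset$ is formal, but the case
$Y=\emptyset$ is a biduality theorem, whose known proofs again use resolution or alterations.
A Lean proof of resolution in positive characteristic has been announced (see \cite{JS}); it
would extend \eqref{e0} to all perfect fields. We do not use it. Nor do we prove without it
that the Nisnevich category $DM_{gm}(k)$ of a perfect field is rigid.

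Our main tool is Lemma \ref{l1}, a consequence of the valuative criterion of properness. It
is an analogue, without cycles, of the description of $M(X,Y)$ as a motive with compact
supports in \cite[4.1.5]{voetri}. It yields a Gysin map for the diagonal of a singular scheme
(Section \ref{s2}), and then a Poincar\'e duality for all objects which vanish on the boundary
(Proposition \ref{p4}). The six operations in the Morel--Voevodsky category $SH$ are taken as
known.

\section{Relative motives in the cdh topology}\label{s1}

Base schemes are noetherian of finite Krull dimension, and $Sch/S$ is the category of
separated $S$-schemes of finite type. Let $\uSH(S)$ be the stable $\infty$-category obtained
from $\A^1$-invariant cdh sheaves of spectra on $Sch/S$ by inverting
$(\PP^1,\infty)=\un(1)[2]$. For $W\in Sch/S$, let $\Sph[W]$ be the sheaf of spectra generated
by $W$, and $M(W)=M_S(W)$ its image in $\uSH(S)$. It depends only on $W_{red}$. We shall use
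the following facts.

\begin{enumerate}
\item[(A)] A presheaf of spectra is a cdh sheaf if and only if it sends $\emptyset$ to $0$,
and Nisnevich and abstract blow-up squares to cartesian squares \cite{voecdh}. So colimits of
sheaves are computed sectionwise, and the $M(W)(m)$, $m\in\Z$, are compact generators.
Isomorphisms of sheaves are detected on homotopy sheaves \cite{voecdh}, hence on stalks at
henselian valuation rings \cite{GK}.

\item[(B)] For \emph{every} $f:X\to S$ in $Sch/S$, the functor $f^*$ has a right adjoint $f_*$
and a left adjoint $f_\#$, with $f_\#M_X(W)=M_S(W)$. The latter satisfies base change and the
projection formula, as one sees on generators. By adjunction, $f_*$ commutes with base change
in $Sch/S$ and with colimits, $f^*$ commutes with $\uHom$, and $(f_\#E)^\vee=f_*(E^\vee)$. If
$j$ is an open immersion, $j_\#$ and $j_*$ are fully faithful.

\item[(C)] In $SH$ the following hold (\cite{ayoub}, \cite[\S 2.4]{CD19}). For complementary
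open and closed immersions $j,i$ there is an exact triangle $j_\#\un\to\un\to i_*\un$. For
$f:X\to S$ proper, $f_*$ satisfies base change and the projection formula. If moreover
$g:U\to S$ is smooth and $a,b$ are the projections of $X\times_SU$ to $X,U$, the exchange map
$g_\#b_*\to f_*a_\#$ is an isomorphism.

\item[(D)] The natural $\otimes$-functor $SH(S)\to\uSH(S)$ is fully faithful (\cite{khan},
after \cite{cisinski}). It commutes with colimits, with inverse images, and with $g_\#$ for
$g$ smooth. Testing against the $M(W)(m)$ and using proper base change, we see that it also
commutes with $f_*$ for $f$ proper.
\end{enumerate}

We regard $SH(S)$ as a subcategory of $\uSH(S)$. Direct images and duals are always taken in
$\uSH$.

\begin{defn}\label{d1}
For $W\in Sch/S$ and $W'\subseteq W$ closed, $M(W,W')$ is the cofibre of $M(W')\to M(W)$. For
$Y,Z\subseteq X$ closed, we abbreviate $M(X-Y,Z-Y)$ to $M(X-Y,Z)$.
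\end{defn}

Until the end of this section, $i:Y\to X$ is a closed immersion with ideal $I$, and
$j:X-Y\to X$ is its complement.

\begin{lemma}\label{l1}
Let $W_0\to W_1\to\cdots$ be a sequence in $Sch/X$. Suppose that, for every valuation ring $V$
over $X$ with $IV=(t)\neq0$, the map of sets of $X$-morphisms
\[\colim_r W_r(V)\to\colim_r W_r(V[1/t])\]
is bijective. Put $N=\colim_r M_X(W_r,W_r\times_XY)$. Then $N\iso j_*j^*N$.
\end{lemma}

\begin{proof}
Call a sheaf of spectra $F$ on $Sch/X$ \emph{local} if $F\to j_*j^*F$ is an isomorphism, that
is, if $F(B)\iso F(B\times_X(X-Y))$ for all $B\in Sch/X$. Let $V$ be a henselian valuation
ring over $X$, with $IV=(t)$. If $t=0$, the stalk of $j_*j^*F$ at $V$ is $0$. Otherwise it is
the stalk of $F$ at $V[1/t]$, which is again a henselian valuation ring.

Consider $G=\colim_r\Sph[W_r]/\Sph[W_r\times_XY]$. Its stalk at $V$ is $0$ if $t=0$, and the
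suspension spectrum of the set $\colim_r W_r(V)$ if $t\ne0$. So $G$ is local by (A). The
sequence $W_r\times(\PP^1)^m$ also satisfies our hypothesis. Passing to a retract, we find
that $G_m=G\otimes(\PP^1,\infty)^{\otimes m}$ is local for all $m\geq0$.

By (A), local sheaves are stable under colimits and under $F\mapsto F(-\times_XB)$. They are
therefore stable under $\Omega_{\PP^1}$ and under $\A^1$-localisation, which is given by
$L_{\A^1}F=|F(-\times\Delta^\bullet)|$. Now $N$ is the $\PP^1$-suspension spectrum of $G$, so
the $m$-th term of the associated $\Omega$-spectrum is
\[\colim_l\,\Omega^l_{\PP^1}L_{\A^1}G_{l+m}.\]
All these sheaves are local, which is our assertion.
\end{proof}

Let $\cP(X)$ be the thick subcategory of $\uSH(X)$ generated by the $M_X(W)(m)$ with $W$
\emph{proper} over $X$. These categories are stable under $\otimes$, inverse images, and $f_\#$
for $f$ proper. We say that $E$ \emph{vanishes on $Y$} if $i^*E=0$. By base change, this holds
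for all objects in the image of $j_\#$ or of $j_*$. An object $E$ is \emph{reflexive} if
$E\iso E^{\vee\vee}$; reflexive objects form a thick subcategory stable under twists. Finally,
$\Th(v)$ denotes the Thom spectrum of a virtual vector bundle $v$.

\begin{prop}\label{p1}
a) For $P\in\cP(X)$ there is an exact triangle
\[i_\#i^*P\to P\to j_*j^*P\by{+1}.\]
In particular $j_*\un=M_X(X,Y)$.\\
b) If $E\in\uSH(X)$ vanishes on $Y$, then $E\iso E\otimes j_*\un$.\\
c) We have $(j_*\un)^\vee=j_\#\un$, and $i_\#\un$ is reflexive.\\
d) Let $v,v'$ be virtual bundles on $X-Y$. Then $j_*\Th(v)$ belongs to $\cP(X)$, its dual is in
the image of $j_\#$, and
\[j_*\Th(v)\otimes j_*\Th(v')\simeq j_*\Th(v+v').\]
\end{prop}

\begin{proof}
a) We must show that the cofibre of $i_\#i^*P\to P$ is in the image of $j_*$. We may take
$P=M_X(W)$ with $W$ proper, and apply Lemma \ref{l1} to the constant sequence $W$.

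b) This follows from a), since $E\otimes i_\#\un=i_\#i^*E=0$.

c) The transpose of $c:i_\#\un\to\un$ is $\un\to i_*\un$. By (C) and (D) its fibre is
$j_\#\un\to\un$, which gives the first claim. The transpose of this last map is
$\un\to j_*\un$. Hence $c^{\vee\vee}$ is, like $c$, a fibre of $\un\to j_*\un$. As
$\Hom(i_\#\un,j_*\un[-1])=0$, there is only one map $i_\#\un\to(i_\#\un)^{\vee\vee}$ over
$\un$. So the biduality map is an isomorphism.

d) Zariski locally, $\Th(v)$ is of the form $\un(m)[2m]$. By Mayer--Vietoris, $j_*\Th(v)$ lies
in the thick subcategory generated by the $j'_*\un(m)$, where $j'$ runs through the inclusions
into $X$ of open subsets of $X-Y$. The first two claims now follow from a) and c). The tensor
product belongs to $\cP(X)$ and vanishes on $Y$, so the third follows from a).
\end{proof}

\begin{defn}\label{d2}
For $f:X\to S$ in $Sch/S$ and a virtual bundle $v$ on $X-Y$, put
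$M(X,Y;v)=f_\#j_*\Th(v)$.
\end{defn}

If $v$ extends to $X$, Proposition \ref{p1} a) identifies this with the quotient of the Thom
spectrum of $v$ over $X$ by that of its restriction to $Y$. In particular $M(X,Y;0)=M(X,Y)$.

\section{The Gysin map of the diagonal}\label{s2}

From now on $f:X\to S$ is proper, and $j:U\to X$ is an open subscheme which is smooth over $S$,
with tangent bundle $T$. Products are over $S$. We write $\pi_1,\pi_2,\Delta$ for the
projections and the diagonal, both for $X$ and for $U$. Homotopy purity \cite[\S 3, 2.23]{MV}
identifies $L=\Th(T)$ with
\[\pi_{1\#}\Delta_*\un=M_U(U\times U)/M_U(U\times U-\Delta).\]
Put
\[\omega=j_*L,\qquad\omega^{-1}=j_*(L^{-1}).\]
By Proposition \ref{p1} d), these objects lie in $\cP(X)$ and
$\omega^{-1}\otimes\omega=j_*\un$.

\begin{lemma}\label{l2}
The following maps are bijective and linear over the ring $\End(\omega)=\End(L)$:
\begin{multline*}
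\Hom_{X\times X}(\un,\Delta_\#\omega)\longrightarrow\Hom_{U\times U}(\un,\Delta_\#L)\\
\longleftarrow\Hom_{U\times U}(\Delta_*\un,\Delta_\#L)\by{\pi_{1\#}}\End(L).
\end{multline*}
\end{lemma}

\begin{proof}
The ring acts on the targets, so linearity is clear. The object $\Delta_\#\omega$ belongs to
$\cP(X\times X)$ and vanishes on the complement of $U\times U$. By Proposition \ref{p1} a) it
equals $(j\times j)_*\Delta_\#L$, so the first map is bijective.

Let $u$ be the inclusion of $U\times U-\Delta$ in $U\times U$. The second map is bijective
because $u^*\Delta_\#L=0$. For the third, Proposition \ref{p1} a), applied to $\un$ and
tensored with the invertible object $\pi_1^*L$, gives a triangle
\[\Delta_\#L\to\pi_1^*L\to u_*u^*\pi_1^*L\by{+1}.\]
Since $u^*\Delta_*\un=0$, we get
$\Hom(\Delta_*\un,\Delta_\#L)=\Hom(\Delta_*\un,\pi_1^*L)=\Hom(L,L)$, and this bijection is
induced by $\pi_{1\#}$.
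\end{proof}

\begin{defn}\label{d3}
Let $\tau:\un\to\Delta_\#\omega$ correspond to the identity of $L$. For $E,F\in\uSH(X)$,
tensoring with $\tau$ and using the projection formula for $\Delta_\#$ gives maps
\begin{gather*}
\mu_{E,F}:f_\#E\otimes f_\#F=(f\times f)_\#(\pi_1^*E\otimes\pi_2^*F)
\to f_\#(E\otimes F\otimes\omega),\\
\varepsilon_F:f^*f_\#F=\pi_{1\#}\pi_2^*F\to F\otimes\omega.
\end{gather*}
We denote by $\theta_F:f_\#F\to f_*(F\otimes\omega)$ the adjoint of $\varepsilon_F$.
\end{defn}

\begin{prop}\label{p2}
a) Under the projection formula, $\mu_{E,F}=f_\#(1_E\otimes\varepsilon_F)$ and
$\varepsilon_{F\otimes f^*A}=\varepsilon_F\otimes1_{f^*A}$ for $A\in\uSH(S)$.\\
b) There is an automorphism $w$ of $\omega$ such that, under the commutativity constraints,
$\mu_{F,E}=f_\#(1\otimes w)\circ\mu_{E,F}$.\\
c) Let $e:E\otimes F\otimes\omega\to\un$ be a map whose adjoint $F\otimes\omega\to E^\vee$ is
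an isomorphism. Consider the pairing
\begin{equation}\label{e1}
f_\#E\otimes f_\#F\by{\mu}f_\#(E\otimes F\otimes\omega)\by{e}f_\#\un\to\un.
\end{equation}
Its adjoint $f_\#F\to(f_\#E)^\vee$ is an isomorphism if and only if $\theta_F$ is. The same
holds with $E$ and $F$ exchanged.
\end{prop}

\begin{proof}
a) follows from the definitions, as $(f\times f)_\#=f_\#\pi_{1\#}$.

b) The commutativity constraint of $f_\#E\otimes f_\#F$ is induced by the exchange of factors
$\sigma$ of $X\times X$. Since $\sigma\Delta=\Delta$, the functor $\sigma^*$ induces an
$\End(\omega)$-linear automorphism of $\Hom(\un,\Delta_\#\omega)$. This module is free on
$\tau$ by Lemma \ref{l2}, so $\sigma^*\tau=\Delta_\#(w)\circ\tau$ with $w$ invertible.

c) By a), the adjoint in question is the composite
\[f_\#F\by{\theta_F}f_*(F\otimes\omega)\iso f_*(E^\vee)=(f_\#E)^\vee.\]
The last assertion follows from b).
\end{proof}

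\section{Relative duality}\label{s3}

Let $Y,Z$ be closed subsets of $X$ with $U=X-Y-Z$. We make no assumption on them: they need not
be disjoint, nor flat over $S$. Choose any ideals $I,J$ defining them.

For $r\geq0$, let $X_r$ be the open subscheme of the blow-up of $X$ along $I^r+J$ on which
$J\cO=(I^r+J)\cO$, and let $Y_r\subseteq X_r$ be the inverse image of $Y$. A morphism $B\to X$
such that $J\cO_B$ is invertible and contains $I^r\cO_B$ factors uniquely through $X_r$. This
gives $X$-morphisms
\[X-Z=X_0\to X_1\to X_2\to\cdots,\]
and $X_r-Y_r=U$ for all $r$. In $\uSH(X)$, put
\[H=M_X(X-Y,Z),\qquad N_r=M_X(X_r,Y_r),\qquad N=\colim_rN_r.\]
These objects vanish on $X-U$ and restrict to $\un$ on $U$. Base change and the projection
formula give
\[f_\#H=M(X-Y,Z),\qquad f_\#(N_r\otimes\omega^{-1})=M(X_r,Y_r;-T).\]

Factor $j$ as $U\by{j'}X-Y\by{j''}X$. Then $j''^*N=j'_\#\un$, while $H=j''_\#j'_*\un$ by
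Proposition \ref{p1} a). Hence $H\otimes N=j_\#\un$, and we obtain a map
\[e:H\otimes(N\otimes\omega^{-1})\otimes\omega=H\otimes N=j_\#\un\to\un.\]
The corresponding pairing \eqref{e1} has an adjoint
\begin{equation}\label{e2}
\alpha:\colim_rM(X_r,Y_r;-T)\to M(X-Y,Z)^\vee.
\end{equation}
Let $\alpha_r$ be its restriction to the $r$-th term.

\begin{thm}\label{t1}
a) The map $\alpha$ is an isomorphism in $\uSH(S)$.\\
b) If $Y\cap Z=\emptyset$, then $\alpha_0:M(X-Z,Y;-T)\to M(X-Y,Z)^\vee$ is an isomorphism.\\
c) Suppose that there is a proper morphism $X'\to X$ which is an isomorphism over $U$ and has
the following property: Zariski locally, $X'$ has a smooth $S$-morphism to some $\A^m_S$ such
that $I\cO_{X'}$ and $J\cO_{X'}$ are each generated by a monomial in the coordinates. Then
$\alpha_r$ is an isomorphism for all large $r$.
\end{thm}

\begin{rk}\label{r1}
The map $\alpha_0$ is the twisted form of the one in \cite{BK}. Indeed $\tau$ factors through
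$\un\to\Delta_*\un$, which collapses the complement of the diagonal in $(X-Y)\times(X-Z)$, and
the remaining factor was normalised so as to induce the purity isomorphism. Part b) fails
without disjointness: for $X=\PP^1$ over a field and $Y=Z=\{\infty\}$, $\alpha_0$ is a map
$\un(-1)[-2]\to\un$.
\end{rk}

\section{Proof of Theorem \protect\ref{t1}}

The main step is to show that $\theta_F$ is an isomorphism whenever $F$ vanishes on $X-U$.

\begin{lemma}\label{l3}
If $F=j_\#F_0$ with $F_0\in SH(U)$, then $\theta_F$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $a,b$ be the projections of $X\times U$, let $\gamma:U\to X\times U$ be the graph of $j$,
and put $g=fj$. As $\gamma_\#L$ restricts to $0$ away from the graph, the restriction of $\tau$
to $X\times U$ factors uniquely as
\[\un\to\gamma_*\un\by{\bar\tau}\gamma_\#L.\]
Accordingly $\varepsilon_F$ factors as
\[f^*g_\#F_0=a_\#b^*F_0\to a_\#(b^*F_0\otimes\gamma_*\un)\to a_\#(b^*F_0\otimes\gamma_\#L).\]
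We have $b^*F_0\otimes\gamma_*\un=\gamma_*F_0$, and the adjoint of the first arrow is the
exchange map $g_\#b_*\gamma_*F_0\to f_*a_\#\gamma_*F_0$. It is an isomorphism by (C) and (D).

It remains to see that the second arrow is invertible. By Zariski excision, the source and
target of $\bar\tau$ are in the image of $(j\times1)_\#$. So this arrow is
$j_\#\pi_{1\#}(\pi_2^*F_0\otimes\bar\tau)$, where we now restrict to $U\times U$. The source
and target of $\bar\tau$ restrict to $0$ away from the diagonal, so they are unchanged by
tensoring with $\Delta_*\un$. Since
\[\pi_2^*F_0\otimes\Delta_*\un\simeq\Delta_*F_0\simeq\pi_1^*F_0\otimes\Delta_*\un,\]
we may replace $\pi_2^*F_0$ by $\pi_1^*F_0$. We are left with
$j_\#(F_0\otimes\pi_{1\#}\bar\tau)$, and $\pi_{1\#}\bar\tau$ is the identity by Definition
\ref{d3}.
\end{proof}

The next lemma adapts the familiar reduction of Poincar\'e duality to an identity for the class
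of the diagonal; see for instance \cite{zavyalov}.

\begin{lemma}\label{l4}
If $\theta_{\omega^{-1}}$ is an isomorphism, so is $\theta_F$ for every $F$ vanishing on $X-U$.
In particular, if $U=X$, then $\theta_F$ is an isomorphism for all $F\in\uSH(X)$.
\end{lemma}

\begin{proof}
The hypothesis provides a map $\eta:\un\to f_\#\omega^{-1}$ such that
$\varepsilon_{\omega^{-1}}\circ f^*\eta$ is the unit
$\nu:\un\to j_*\un=\omega^{-1}\otimes\omega$. By Proposition \ref{p1} b), $\nu$ becomes
invertible after tensoring with $F$. Let $A\in\uSH(S)$. We must show that
\[\Theta:\Hom(A,f_\#F)\to\Hom(f^*A,F\otimes\omega),\qquad
x\mapsto\varepsilon_F\circ f^*x,\]
is bijective. For $y:f^*A\to F\otimes\omega$, let $\Psi(y)$ be the composite
\[A\by{\eta}f_\#\omega^{-1}\otimes A=f_\#(\omega^{-1}\otimes f^*A)
\by{y}f_\#(\omega^{-1}\otimes F\otimes\omega)\simeq f_\#F.\]

By the naturality of $\varepsilon$ and Proposition \ref{p2} a), $\Theta\Psi(y)$ is $y$ followed
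by the automorphism
\[F\otimes\omega\by{\nu}\omega^{-1}\otimes(F\otimes\omega)\otimes\omega
=(\omega^{-1}\otimes F\otimes\omega)\otimes\omega\simeq F\otimes\omega.\]
Next, by Proposition \ref{p2} a) again, $\Psi\Theta(x)$ is $x$ followed by
$\mu_{\omega^{-1},F}\circ(\eta\otimes1)$ and an isomorphism. By Proposition \ref{p2} b), this
middle map agrees up to an isomorphism with
\[\mu_{F,\omega^{-1}}\circ(1\otimes\eta)=f_\#(1_F\otimes\nu),\]
which is invertible. Thus $\Theta\Psi$ and $\Psi\Theta$ are bijective, and so is $\Theta$.

If $U=X$, the hypothesis holds by Lemma \ref{l3}.
\end{proof}

For any pairing $A\otimes B\to\un$, the adjoint $A\to B^\vee$ is the composite of
$A\to A^{\vee\vee}$ with the transpose of the other adjoint $B\to A^\vee$. Therefore:
\begin{equation}\label{e3}
\text{if }B\iso A^\vee,\text{ then $A$ is reflexive}\iff A\iso B^\vee.
\end{equation}
We use this once in each direction.

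\begin{prop}\label{p3}
Every object of $\cP(S)$ is reflexive.
\end{prop}

\begin{proof}
By (B) the question is Zariski local on $S$, so let $S$ be affine. By Chow's lemma, the
triangles of abstract blow-ups and noetherian induction, $\cP(S)$ is generated by the twists of
the $M(W)$, where $i:W\to\PP^m_S$ is a closed immersion.

Apply Section \ref{s2} to $X=U=\PP^m_S$, so that $\omega$ is invertible. Take $E=i_\#\un$ and
$F=E^\vee\otimes\omega^{-1}$, and let $e$ be the evaluation map. Both adjoints
$F\otimes\omega\to E^\vee$ and $E\otimes\omega\to F^\vee$ are isomorphisms, because $E$ is
reflexive by Proposition \ref{p1} c). By Lemma \ref{l4} and Proposition \ref{p2} c), both
adjoints of \eqref{e1} are isomorphisms. So $f_\#E=M(W)$ is reflexive by \eqref{e3}.
\end{proof}

We return to a general pair $(X,U)$.

\begin{prop}\label{p4}
For every $F\in\uSH(X)$ vanishing on $X-U$, the map $\theta_F:f_\#F\to f_*(F\otimes\omega)$ is
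an isomorphism.
\end{prop}

\begin{proof}
Consider $e:\omega^{-1}\otimes j_\#\un\otimes\omega=j_\#\un\to\un$. Its adjoints
\[j_\#\un\otimes\omega\to(\omega^{-1})^\vee,\qquad
\omega^{-1}\otimes\omega\to(j_\#\un)^\vee\]
are isomorphisms over $U$. By Proposition \ref{p1} d), the first is a map between objects in
the image of $j_\#$, and the second is a map between objects in the image of $j_*$. Hence both
are isomorphisms.

Lemma \ref{l3} and Proposition \ref{p2} c) now give
\begin{equation}\label{e4}
M(U)=f_\#j_\#\un\iso(f_\#\omega^{-1})^\vee.
\end{equation}
But $f_\#\omega^{-1}$ belongs to $\cP(S)$, so it is reflexive by Proposition \ref{p3}. By
\eqref{e3}, the other adjoint $f_\#\omega^{-1}\to M(U)^\vee$ is an isomorphism too. By
Proposition \ref{p2} c) this means that $\theta_{\omega^{-1}}$ is an isomorphism, and Lemma
\ref{l4} applies.
\end{proof}

\begin{lemma}\label{l5}
The map $N\to H^\vee$ adjoint to the pairing of Section \ref{s3} is an isomorphism.
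\end{lemma}

\begin{proof}
We have $H^\vee=j''_*((j'_*\un)^\vee)=j''_*j'_\#\un$ by Proposition \ref{p1} c). Over $X-Y$ our
map is an endomorphism of $j'_\#\un$ which is invertible over $U$, so it is invertible. It
therefore suffices to show that $N$ is in the image of $j''_*$.

We apply Lemma \ref{l1} to the sequence $(X_r)$. Let $V$ be a valuation ring over $X$ with
$IV=(t)\neq0$. By the universal property of $X_r$,
\begin{equation}\label{e5}
X_r(V)\text{ is a point if }t^r\in JV,\text{ and is empty otherwise.}
\end{equation}
Likewise $X_r(V[1/t])$ is a point if $JV[1/t]=V[1/t]$, and is empty otherwise. The last equality
holds exactly when $t^r\in JV$ for some $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
a) Apply Proposition \ref{p2} c) with $E=H$ and $F=N\otimes\omega^{-1}$. Its hypothesis holds by
Lemma \ref{l5}, and $\theta_F$ is an isomorphism by Proposition \ref{p4}.

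b) Here $I^r+J=\cO_X$, so $(X_r,Y_r)=(X-Z,Y)$ for all $r$.

c) Let $C$ be the cofibre of $N_r\to N_{r+1}$. We show that $f_\#(C\otimes\omega^{-1})=0$ for
large $r$. By \eqref{e5} and the valuative criterion, the map
$\Sph[X'_r]/\Sph[Y'_r]\to\Sph[X_r]/\Sph[Y_r]$ of sheaves on $Sch/X$ is an isomorphism on stalks.
So we may assume $X=X'$. Then $T$ extends to $X$, and $C\otimes\omega^{-1}$ is locally a twist
and shift of $C$. The formation of $X_r$ commutes with flat base change. By Mayer--Vietoris it
is enough to prove the following claim.

\emph{Define $C$ in the same way on $\A^m_S$, using monomial ideals $I=(x^a)$, $J=(x^b)$ and an
integer $r\geq\max b_i$. Then for every smooth $h:W\to\A^m_S$, with structure map $g:W\to S$,
the object $C(W)=g_\#h^*C$ is zero.}

If $a=0$, in particular if $m=0$, then $C=0$. Otherwise choose $i$ with $a_i>0$. Suppose first
that $W=\A^m_S$. The algebra $\cO_S[x,x^{ra-b}]$ defining $X_r$ is non-negatively graded by the
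degree in $x_i$. The resulting action of the multiplicative monoid $\A^1$ preserves $Y_r$, and
$0$ maps $X_r$ into $Y_r$. So $M_S(X_r,Y_r)=0$ by homotopy invariance, and similarly for $r+1$.
Thus $C(\A^m_S)=0$, and hence $C(\A^m_S\times W_0)=0$ for all $W_0$.

In general we use induction on $m$. On the open set where a given coordinate is invertible, $C$
is the inverse image of the analogous object on $\A^{m-1}_S$. So $C(W)=0$ whenever
$W_0=h^{-1}(0)$ is empty. By Nisnevich excision, it follows that $C(W)$ does not change when we
replace $W$ by an \'etale neighbourhood of $W_0$. By Mayer--Vietoris we may assume that $h$
lifts to an \'etale map $W\to\A^{m+l}_S$. Remove from
$W\times_{\A^{m+l}}(\A^m_S\times W_0)$ the complement of the diagonal in $W_0\times_{\A^l}W_0$.
As in \cite[\S 3.2]{MV}, the result is an \'etale neighbourhood of $W_0$ in both $W$ and
$\A^m_S\times W_0$, over $\A^m_S$. Hence $C(W)\simeq C(\A^m_S\times W_0)=0$.
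\end{proof}

\begin{rk}
For $q:W\to S$ proper, Proposition \ref{p3} says that $M(W)=(q_*\un)^\vee$. So for $A\in SH(S)$,
\[\Hom(A,M(W))=\Hom(q_*q^*A,\un)=\Hom_{SH(S)}(A,q_*q^!\un).\]
Thus, on smooth test schemes, $M(W)$ agrees with the motive defined by the six operations.
\end{rk}

\section{Voevodsky motives}

An object of $SH(S)$ is \emph{cellular} if it lies in the localising subcategory generated by
the $\un(m)$, $m\in\Z$.

\begin{cor}\label{c1}
Let $R\in SH(S)$ be an oriented cellular $E_\infty$-ring spectrum, and write $M_R=M\otimes R$.
If $U$ has pure relative dimension $n$, then
\[\colim_rM_R(X_r,Y_r)\simeq M_R(X-Y,Z)^\vee(n)[2n]\]
in the category of $R$-modules in $\uSH(S)$, the dual being taken in that category. If
$Y\cap Z=\emptyset$, the left hand side is $M_R(X-Z,Y)$.
\end{cor}

\begin{proof}
The functors $\uHom(M(X-Y,Z),-)$ and $j_*$ commute with colimits and twists, hence with
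$-\otimes R$. So $M(X-Y,Z)^\vee\otimes R$ is the $R$-linear dual of $M_R(X-Y,Z)$. Also, the Thom
isomorphism on $U$ gives
\[\omega^{-1}\otimes R\simeq j_*(L^{-1}\otimes R)\simeq j_*\un\otimes R(-n)[-2n].\]
Now tensor \eqref{e2} with $R(n)[2n]$.
\end{proof}

\begin{rk}
This applies to $MGL$ and $KGL$ \cite{DI}. It also applies to Spitzweck's spectrum $H\Z$, for
every $S$. Indeed, as in \cite{spitzweck}, one may check on the residue fields of $\Spec\Z$ that
the Hopkins--Morel map $MGL/(a_1,a_2,\dots)\to H\Z$ is an isomorphism. Over a field, this is due
to Hoyois \cite{hoyois} away from the characteristic, and to Bachmann and Hopkins \cite{BH} at
the characteristic. Nothing else in this note depends on the preprint \cite{BH}.
\end{rk}

\begin{cor}\label{c2}
a) If $k$ admits resolution of singularities, Theorem \ref{t1} b) implies \eqref{e0}.\\
b) Let $k$ be of characteristic $0$, $X$ a proper $k$-scheme and $Y,Z$ closed subsets such that
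$X-Y-Z$ is smooth of pure dimension $n$. Then for all large $r$,
\[M(X_r,Y_r)\simeq M(X-Y,Z)^\vee(n)[2n]\quad\text{in }DM_{gm}(k).\]
\end{cor}

\begin{proof}
In both cases every $W\in Sch/k$ has a cdh cover by smooth schemes. By (A), a sheaf vanishing on
smooth schemes is then zero, so $SH(k)=\uSH(k)$. For $q:W\to\Spec k$ proper, the projection
formula of (C) now reads $M(W)^\vee\otimes A\iso\uHom(M(W),A)$ for all $A$. So the objects of
$\cP(k)$ are strongly dualisable. By \eqref{e4} so are the motives of smooth affine schemes, and
therefore all compact objects. Their duals are thus preserved by $\otimes$-functors.

Adding transfers defines functors $\uSH\to\underline{DM}_{cdh}$ \cite{CD15} which commute with
$\otimes$, inverse images and their left adjoints. They send the Thom spectrum of a bundle of
rank $n$ to $\Z(n)[2n]$. Over $k$ the target is Voevodsky's category, and $M(W)$ goes to his
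motive of $W$ \cite[\S 4.1]{voetri}. If $X$ is smooth, then
$\omega^{-1}=\Th(-T_X)\otimes j_*\un$, so $M(X_r,Y_r;-T)$ goes to $M(X_r,Y_r)(-n)[-2n]$. This
proves a). In b), Hironaka's theorem provides $X'$ as in Theorem \ref{t1} c). Replacing $X$ by
$X'$ changes neither side, by the proof of that statement and cdh excision, and we conclude in
the same way.
\end{proof}

Finally we show that \eqref{e0} does not extend as it stands to all fields. Let $DM(k)$ be
Voevodsky's stable Nisnevich category with integer coefficients. As in \cite{BK}, the motive of
a pair in $DM(k)$ is defined by the sheaf $\Z_{tr}(X)/\Z_{tr}(Z)$ on smooth $k$-schemes.

\begin{prop}\label{p5}
Let $k$ be an imperfect field of characteristic $p$. Take $X=\PP^1_k$, $Y=\emptyset$, and for
$Z$ the closed point $x^p=a$, where $a\in k-k^p$. Then $M(X-Z)$ is strongly dualisable neither
in $\uSH(k)$ nor in $DM(k)$. In $DM(k)$ it is not isomorphic to $M(X,Z)^\vee(1)[2]$.
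\end{prop}

The complement of this point is also considered in connection with dualisability in \cite{AK}.

\begin{proof}
Let $q:Z\to\Spec k$ be the projection and $Q=q_*\un\in SH(k)$. By Lemma \ref{l3}, $Q(1)[2]$ is
the motive with supports $M^Z(X)=M(X)/M(X-Z)$. By the same lemma, in $DM(k)$ the factorisation
$\un\to f_*\un\to Q$ becomes, after twisting,
\[\Z(1)[2]\to M(X)\to M^Z(X).\]
Let $Q'$ be the fibre of $\un\to Q$. Since $(Z\times Z)_{red}=Z$, (C) gives $Q\otimes Q'=0$.

Suppose that $M(X-Z)$, and hence $Q$, is strongly dualisable in one of the two categories. There
$Q^\vee$ is a retract of $Q^\vee\otimes Q\otimes Q^\vee$, so $Q^\vee\otimes Q'=0$ and
$\Hom(Q,Q'[1])=0$. Thus $\un\to Q$ has a section. A section in $\uSH(k)$ lies in $SH(k)$ by (D),
so in either case $M(X)\to M^Z(X)$ has a section in $DM(k)$.

Apply $\Hom(-,\Z(1)[2])$. On smooth $k$-schemes, $\Z(1)[1]$ represents the cohomology of
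$\mathbf{G}_m$; this follows from the case of the perfect field $\mathbf{F}_p$ by continuity
\cite[\S 11]{CD19}. We find that $H^1_Z(X,\mathbf{G}_m)\to\operatorname{Pic}(X)$ is a split
injection. But this map is multiplication by $p$ on $\Z$, a contradiction.

If $B$ is smooth and connected, $B\times Z$ is integral. So $\Z_{tr}(Z)\to\Z$ is injective with
image $p\Z$, and in $DM(k)$ the motive $M(X,Z)$ is the cone of a map $\Z\to M(\PP^1)$. Hence
$M(X,Z)^\vee(1)[2]$ is strongly dualisable, which gives the last claim.
\end{proof}

\end{document}
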